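# Gromov–Witten invariants on Grassmannians with any number of marked points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express every genus zero Gromov–Witten invariant of the Grassmannian $G(k,n)$, $2\le k\le n-2$, of any positive degree and with any number of Schubert conditions, as a subtraction-free polynomial in the Gromov–Witten invariants of the two-step flag variety $F(k-1,k;n-1)$. The terms are indexed by weighted trees. The same formula holds for maximal orthogonal Grassmannians, with a sub-maximal orthogonal Grassmannian in place of the flag variety.

## 1. Introduction

Let $X$ be a type $A$ Grassmannian other than a projective space, or a maximal orthogonal Grassmannian. We prove that the entire big quantum cohomology of $X$ is determined, without any cancellation, by that of a homogeneous space $Z$ of the same Lie type and of dimension one less. In type $A$ the space $Z$ is a two-step flag variety, and in the orthogonal case it is a sub-maximal isotropic Grassmannian. It depends neither on the degree nor on the number of marked points.

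The formula rests on the fact that $X$ is swept out by a family of lines parametrized by $Z$, one line passing through a general point. We degenerate each line to a chain, and assign one link of the chain to each Schubert condition. A rational curve then breaks into a tree of curves in $Z$, joined by covers of the lines. All the classes produced on $Z$ are effective, so no signs occur.

Buch, Kresch, and Tamvakis [BKT] identified the three-point invariants of $X$ with classical intersection numbers on spaces of these same two kinds. In type $A$ this led to a quantum Littlewood–Richardson rule [BKPT], and positive rules for all classical type $A$ structure constants have appeared recently [HY, La, ST]. Much less is known about positivity when there are more than three moving points. The general methods, associativity [KM] and abelianization [CKS], involve subtraction. Positive algorithms were given by Vakil for projective spaces [V], and by Coskun for certain invariants of $G(2,n)$ [C]. Nishinou [N] related invariants of Fano manifolds with suitable toric degenerations to tropical curves.

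Our trees are modelled on the floor diagrams of Brugallé and Mikhalkin [BM]. The proof uses Li's degeneration formula [Li] and a genus zero computation on $\mathbb P^1$-bundles which goes back to Gathmann [G] and to Maulik and Pandharipande [MP]. The contribution here is to apply these tools to Grassmannians with arbitrary Schubert conditions, and to obtain a positive result.

The natural goal is a closed combinatorial rule for these invariants, and we fall short of it. The invariants of $Z$ in our formula are again quantum invariants, and our argument does not apply with $Z$ in the role of $X$. Nor does it cover Lagrangian Grassmannians.

Section 2 treats type $A$, and Section 3 the orthogonal case.

## 2. The Grassmannian $G(k,n)$

### 2.1. Preliminaries

For a flag variety $W$, a curve class $\beta$, and classes $\gamma_j\in H^*(W)$, write

$$I^W_\beta(\gamma_1,\dots,\gamma_s)=\int_{\overline M_{0,s}(W,\beta)}\prod_j \mathrm{ev}_j^*\gamma_j .$$

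This number is zero by convention if $\beta=0$ and $s\le 2$. The stack $\overline M_{0,s}(W,\beta)$ is smooth of the expected dimension, and maps with smooth domain are dense in it. If the $\gamma_j$ are Schubert classes, the invariant is a non-negative integer. We refer to [FP] for these facts.

Let $X=G(k,E)$, where $E=\mathbb C^n$ and $2\le k\le n-2$, and let $\sigma_\lambda$ denote its Schubert classes. Fix a decomposition $E=E'\oplus L$ with $\dim L=1$. Set

$$Z=F(k-1,k;E')=\{(A,B)\mid A\subset B\subset E'\},\qquad Y=\{(A,B,S)\in Z\times X\mid A\subset S\subset B\oplus L\},$$

with projections $p:Y\to Z$ and $\pi:Y\to X$. Then $p$ is a $\mathbb P^1$-bundle whose fibers map to lines in $X$. It has two disjoint sections

$$D_0=\{S=B\},\qquad D_\infty=\{S=A\oplus L\}.$$

These are the inverse images of $X_0=\{S\subset E'\}$ and $X_\infty=\{S\supset L\}$, which have codimensions $k$ and $n-k$ in $X$. Over the complement of $X_0\cup X_\infty$ the map $\pi$ is an isomorphism, since there $A=S\cap E'$ and $B$ is the projection of $S$ to $E'$.

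Each partition $\lambda$ gives three classes on $Z$:

$$\sigma^0_\lambda=\pi^*\sigma_\lambda|_{D_0},\qquad \sigma^\infty_\lambda=\pi^*\sigma_\lambda|_{D_\infty},\qquad \eta_\lambda=p_*\pi^*\sigma_\lambda .$$

The first two are the Schur classes $s_\lambda(B^*)$ and $s_\lambda(A^*)$. Put $y=\sigma_1^0-\sigma_1^\infty$. A curve class $\beta$ on $Z$ is recorded by its *bidegree* $(a,b)=(\sigma_1^\infty\cdot\beta,\ \sigma_1^0\cdot\beta)$.

**Proposition 1.** *The classes $\sigma^0_\lambda$, $\sigma^\infty_\lambda$, and $\eta_\lambda$ are non-negative integer combinations of Schubert classes on $Z$. Moreover,*

$$\pi^*\sigma_\lambda=p^*\sigma^\infty_\lambda+[D_0]\,p^*\eta_\lambda,\qquad [D_0]-[D_\infty]=p^*y,\qquad \sigma_\lambda^0=\sigma_\lambda^\infty+y\,\eta_\lambda. \tag{1}$$

*Proof.* By Kleiman's theorem, a general translate of the Schubert variety has inverse images of the expected codimension in $Y$, $D_0$, and $D_\infty$. The three classes are therefore effective, and an effective class on a flag variety is a non-negative combination of Schubert classes.

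Every class on $Y$ is uniquely of the form $p^*\alpha+[D_0]\,p^*\eta$. Restriction to $D_\infty$ recovers $\alpha$, and $p_*$ recovers $\eta$. This proves the first identity.

Since the fibers of $p$ are lines, we have $\eta_1=1$. Thus $\pi^*\sigma_1=p^*\sigma_1^\infty+[D_0]$, and by symmetry $\pi^*\sigma_1=p^*\sigma_1^0+[D_\infty]$. The second identity follows. It shows that $[D_0]$ restricts to $y$ on $D_0$, so the third identity is the restriction of the first to $D_0$. $\square$

**Remark 1.** The variety $Z$ lies in the space $F(k-1,k+1;n)$ of all lines on $X$. For non-empty $\lambda$, the class $\eta_\lambda$ is the restriction to $Z$ of the modified Schubert class $[X^{(1)}_\lambda]$ of [BKT].

### 2.2. Relative invariants of $Y$

Let $\mu$ and $\nu$ be sequences of positive integers, and let $\beta=(a,b)$. Denote by $M_{s,\mu,\nu}(\beta)$ Li's moduli stack of connected genus zero relative stable maps to $(Y,D_0\cup D_\infty)$ with the following data: $s$ ordinary markings, markings of contact orders $\mu$ along $D_0$ and $\nu$ along $D_\infty$, and projection to $Z$ of class $\beta$. In view of (1), we always assume that

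$$|\mu|-|\nu|=b-a. \tag{2}$$

Let $N$ be the total number of markings. The logarithmic tangent bundle of the pair is an extension of $p^*T_Z$ by $\mathcal O_Y$. Hence the virtual dimension of $M_{s,\mu,\nu}(\beta)$ is one more than the expected dimension of $\overline M_{0,N}(Z,\beta)$.

**Proposition 2.** *For $d\ge 1$ and $\gamma_1,\dots,\gamma_m\in H^*(X)$ we have*

$$I^X_d(\gamma_1,\dots,\gamma_m)=\int_{[M_{m,\emptyset,\emptyset}(d,d)]^{\rm vir}}\prod_j\mathrm{ev}_j^*\pi^*\gamma_j .$$

*Proof.* Composition with $\pi$, followed by stabilization, defines a proper morphism
$$\rho:M_{m,\emptyset,\emptyset}(d,d)\to\overline M_{0,m}(X,d)$$
compatible with evaluation. Let $U$ be the open set of stable maps which miss $X_0\cup X_\infty$. This subvariety has codimension at least two, so a general translate of any stable map lies in $U$. Thus $U$ is dense.

By (1), a map in $U$ lifts to a map to $Y$ whose projection has bidegree $(d,d)$. Conversely, a relative map lying over $U$ has unexpanded target. So $\rho$ is an isomorphism over $U$. These relative maps are unobstructed, because the logarithmic tangent bundle agrees with $\pi^*T_X$ along them. In particular, the virtual dimension of the source of $\rho$ equals the dimension of its target.

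The push-forward of the virtual class is therefore a top-dimensional cycle which agrees with the fundamental class on a dense open set. The two are equal, and the projection formula gives the result. $\square$

Suppose that $\beta\neq 0$ or $N\ge 3$. Projection and stabilization then define a morphism
$$\varepsilon:M=M_{s,\mu,\nu}(\beta)\longrightarrow\overline M=\overline M_{0,N}(Z,\beta).$$
The next statement is known in greater generality (compare [G, MP]). We include the short proof available for homogeneous $Z$.

**Proposition 3.** *We have $\varepsilon_*[M]^{\rm vir}=0$. For each ordinary marking $j$,*

$$\varepsilon_*\big(\mathrm{ev}_j^*[D_0]\cap[M]^{\rm vir}\big)=[\overline M].$$

*Proof.* Let $r=\dim\overline M$. The first class has dimension $r+1$, so it vanishes. The second identity compares two $r$-cycles, and may be checked over the dense open set $M^\circ\subset\overline M$ of maps $f:\mathbb P^1\to Z$.

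Consider a relative map lying over such an $f$. Its domain consists of the main component $\mathbb P^1$ and of attached trees which $\varepsilon$ contracts. Each tree carries at most one marking, so by stability it contains a cover of a fiber. Such a cover meets both boundary divisors of its level, and each branch leading away from the main component must end at a marking. It follows that the tree is a chain of fiber covers, each totally ramified over the two boundary divisors, ending at a contact marking.

By stability of the target, there are thus two possibilities. Either the target is unexpanded and the domain is smooth, or there is exactly one extra level and it contains the main component.

In the first case the map is a rational section of $f^*N_{D_0/Y}$, with zeros and poles of orders $\mu$ and $\nu$ at the contact markings. By (2) such sections exist, and they form a single $\mathbb C^*$-orbit. They are unobstructed, since $H^1(\mathbb P^1,\mathcal O)=H^1(\mathbb P^1,f^*T_Z)=0$. In the second case the section is taken up to scale, so only finitely many such maps lie over $f$.

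Consequently, the virtual class of $\varepsilon^{-1}(M^\circ)$ is the fundamental class of the closure of a $\mathbb C^*$-bundle over $M^\circ$. The map $\mathrm{ev}_j$ sends each fiber $\mathbb C^*$ isomorphically onto a fiber of $Y\smallsetminus(D_0\cup D_\infty)\to Z$. Hence $\mathrm{ev}_j^*[D_0]$ has degree one on the closure of a general fiber, as required. $\square$

We need one case which Proposition 3 excludes. If $\beta=0$, $s=0$, and $\mu=\nu=(w)$, then $M$ parametrizes the totally ramified $w$-fold covers of fibers. Each has $w$ automorphisms, so the invariant with insertions $\alpha,\alpha'\in H^*(Z)$ at the two contact points is

$$\frac1w\int_Z\alpha\,\alpha'. \tag{3}$$

We call such a cover a *cylinder*.

### 2.3. Main result for $G(k,n)$

A *floor diagram* $\Gamma$ of degree $d$ on $\{1,\dots,m\}$ consists of the following data:

1. a non-empty subset $R\subset\{1,\dots,m\}$, whose elements are the *floors*, and a map $\phi:\{1,\dots,m\}\to R$ which is the identity on $R$;
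2. a tree with vertex set $R$, with a positive integer weight $w(e)$ on each edge $e$;
3. a pair $\beta_i=(a_i,b_i)$ of non-negative integers for each floor $i$.

We require that $\sum a_i=\sum b_i=d$ and that, for every floor $i$,

$$b_i-a_i=\sum_{e=\{h,i\},\ h<i}w(e)\ -\sum_{e=\{i,j\},\ j>i}w(e). \tag{4}$$

The weights are determined by the tree and the $\beta_i$, so there are finitely many floor diagrams.

Fix partitions $\lambda^1,\dots,\lambda^m$. A *labeling* $u$ of $\Gamma$ places a Schubert class of $Z$ at each end of each edge, the two classes on an edge being Poincaré dual. Let $\mathcal I_i(\Gamma,u)$ be the list formed by

- the class $\eta_{\lambda^i}$;
- the classes $\sigma^\infty_{\lambda^j}$, for $j<i$ with $\phi(j)=i$;
- the classes $\sigma^0_{\lambda^j}$, for $j>i$ with $\phi(j)=i$;
- the classes which $u$ places at $i$.

**Theorem 1.** *For all $d\ge1$, $m\ge 1$, and partitions $\lambda^1,\dots,\lambda^m$, we have*

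$$I^X_d(\sigma_{\lambda^1},\dots,\sigma_{\lambda^m})=\sum_{\Gamma}\ \prod_e w(e)\ \sum_u\ \prod_{i\in R} I^Z_{\beta_i}\big(\mathcal I_i(\Gamma,u)\big), \tag{5}$$

*where $\Gamma$ runs over the floor diagrams of degree $d$ and $u$ over their labelings. The right-hand side is a polynomial, with non-negative integer coefficients, in the Gromov–Witten invariants of Schubert classes on $Z=F(k-1,k;n-1)$.*

*Proof.* The last assertion follows from Proposition 1. To prove (5), we degenerate the relative invariant of Proposition 2.

Begin with $Y\times\mathbb A^1$. Blow up the intersection of the central fiber with the proper transform of $D_\infty\times\mathbb A^1$, and repeat this operation $m-1$ times in all. The result is a smooth variety $\mathcal Y$, projective over $\mathbb A^1$ and equipped with a map to $Z$. Its general fiber is $Y$. Its central fiber is a reduced chain $Y_1\cup\dots\cup Y_m$ of copies of $Y$, with $D_\infty\subset Y_i$ glued to $D_0\subset Y_{i+1}$. The proper transforms $\mathcal D_0$ and $\mathcal D_\infty$ of the two sections meet this chain at its two ends.

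We next choose extensions of the insertions to $\mathcal Y$, omitting pullbacks from $Z$ in the notation. For $1\le j\le m$, set

$$\mathcal E_j=\mathcal D_0+\sum_{i<j}(j-i)\,Y_i .$$

The divisor $\sum Y_i$ is principal. Hence, for $1<i<j$, the restriction of $\mathcal E_j$ to $Y_i$ is

$$(j-i+1)D_0-(j-i)(D_0+D_\infty)+(j-i-1)D_\infty=D_0-D_\infty=y.$$

For $1=i<j$ it is $D_0-(j-1)D_\infty+(j-2)D_\infty$, which again equals $y$. It is $D_0$ for $i=j$, and zero for $i>j$. By (1), the class $\sigma^\infty_{\lambda^j}+[\mathcal E_j]\,\eta_{\lambda^j}$ restricts to $\pi^*\sigma_{\lambda^j}$ on the general fiber, and its restriction to $Y_i$ is

$$\begin{cases}\sigma^0_{\lambda^j}& i<j,\\ \sigma^\infty_{\lambda^j}+[D_0]\,\eta_{\lambda^j}& i=j,\\ \sigma^\infty_{\lambda^j}& i>j.\end{cases} \tag{6}$$

Apply the degeneration formula [Li] to $(\mathcal Y,\mathcal D_0\cup\mathcal D_\infty)$ with these classes. In genus zero, it expresses the invariant of the general fiber as a sum over trees of the following kind. Each vertex has a level $i$, a curve class on $Y_i$, and a subset of the markings. Each edge joins consecutive levels and carries a contact order. The contribution of a tree is the product of the relative invariants at its vertices, with the class of the diagonal of $Z$ inserted along each edge. This is multiplied by the product of the contact orders and divided by the number of automorphisms of the decorated tree.

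Consider a vertex at level $i$, with projected class $\beta$ and with $N$ markings and edges in total. If $\beta=0$ and $N\le2$, the vertex has an edge, because $d\ge1$. Equation (2) then forces it to be a cylinder.

In every other case Proposition 3 applies. By (6), all insertions at the vertex are pulled back from $Z$, except possibly the one at the marking $i$. If the vertex does not carry this marking, its invariant vanishes. If it does, only the term $[D_0]\,\eta_{\lambda^i}$ survives. Its invariant is then $I^Z_\beta$, evaluated on $\eta_{\lambda^i}$ and on the remaining insertions.

Thus, in a tree with non-zero contribution, each level $i$ contains at most one vertex which is not a cylinder, and that vertex carries the marking $i$. Let $R$ be the set of levels where such a vertex occurs, and let $\phi(j)$ be the level of the marking $j$. The cylinders carry no markings and form chains joining pairs of these vertices. Each chain passes monotonically through the intermediate levels with a constant contact order $w$. In particular, the tree has no automorphisms.

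A chain of $t$ cylinders has $t+1$ edges. By (3), it contributes $w^{t+1}w^{-t}=w$ times the class of the diagonal. Replace each chain by a single edge of weight $w$. Equation (2) becomes (4), so we obtain a floor diagram, and each floor diagram arises from exactly one tree. Expanding the diagonals in dual Schubert bases gives the sum over labelings, and (6) gives the lists $\mathcal I_i(\Gamma,u)$. This proves (5). $\square$

Since no cancellation occurs, each term of (5) is a lower bound for the invariant. The diagrams with a single floor give the following inequality, valid for every ordering of the conditions.

**Corollary 1.** *In the situation of Theorem 1,*

$$I^X_d(\sigma_{\lambda^1},\dots,\sigma_{\lambda^m})\ \ge\ \sum_{i=1}^m I^Z_{(d,d)}\big(\sigma^\infty_{\lambda^1},\dots,\sigma^\infty_{\lambda^{i-1}},\ \eta_{\lambda^i},\ \sigma^0_{\lambda^{i+1}},\dots,\sigma^0_{\lambda^m}\big).$$

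**Example 1.** Let $X=G(2,4)$, so that $Z$ is the variety of flags (point, line) in $\mathbb P^2$. Write $x=\sigma_1^\infty$ and $h=\sigma_1^0$. For the point class $\sigma_{22}$ we have $\sigma_{22}^0=\sigma_{22}^\infty=0$ and $\eta_{22}=\mathrm{pt}$. Each point condition therefore occupies its own floor.

We count conics through three points. A leaf of the tree contributes only if it has bidegree $(1,0)$ and precedes its neighbor, or has bidegree $(0,1)$ and follows it. It then imposes the class $h^2$ or $x^2$, respectively, on that neighbor. If the middle vertex of the tree is $1$ or $3$, it has bidegree $(2,0)$ or $(0,2)$, and its invariant vanishes. The remaining diagram is the path $1-2-3$, which gives

$$I^X_2(\sigma_{22},\sigma_{22},\sigma_{22})=I^Z_{(1,1)}(\mathrm{pt},h^2,x^2)=1.$$

**Example 2.** For $I^X_3(\sigma_{22},\sigma_{22},\sigma_{22},\sigma_{22},\sigma_2)$ on $G(2,4)$ we have $\sigma_2^0=0$ and $\eta_2=h$. Two diagrams contribute. Both have five floors, all weights equal to one, and contribution one.

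| Edges | $\beta_1,\dots,\beta_5$ |
|---|---|
| $12,\ 23,\ 34,\ 45$ | $(1,0),\ (1,1),\ (1,1),\ (0,0),\ (0,1)$ |
| $13,\ 23,\ 34,\ 45$ | $(1,0),\ (1,0),\ (1,2),\ (0,0),\ (0,1)$ |

The total $2$ can be checked in the Plücker embedding. The four points span a $\mathbb P^3$, which cuts $X$ in a quadric surface and meets the plane of class $\sigma_2$ in a fifth point. Exactly two twisted cubics on the quadric pass through these five points, one of type $(1,2)$ and one of type $(2,1)$.

## 3. The orthogonal Grassmannian $OG(n+1,2n+2)$

### 3.1. Preliminaries

Let $n\ge2$, and let $E$ be a vector space of dimension $2n+2$ with a non-degenerate symmetric form. Let $X=OG(n+1,E)$ be one family of maximal isotropic subspaces, with Schubert classes $\tau_\lambda$ indexed by strict partitions. Fix an orthogonal decomposition $E=E'\oplus\langle e,f\rangle$, with $e$ and $f$ isotropic, and set

$$Z=OG(n-1,E'),\qquad Y=\{(A,S)\in Z\times X\mid A\subset S\}.$$

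Each $A\in Z$ lies in exactly two maximal isotropic subspaces $A^+$ and $A^-$ of $E'$. We name them so that $A^+\oplus\langle e\rangle$ and $A^-\oplus\langle f\rangle$ belong to $X$. The projection $p:Y\to Z$ is a $\mathbb P^1$-bundle whose fibers map to lines under $\pi:Y\to X$. It has disjoint sections

$$D_0=\{S=A^+\oplus\langle e\rangle\},\qquad D_\infty=\{S=A^-\oplus\langle f\rangle\}.$$

**Proposition 4.** *The loci $X_0=\{S\ni e\}$ and $X_\infty=\{S\ni f\}$ have codimension $n$ in $X$, and their inverse images are $D_0$ and $D_\infty$. The map $\pi$ is an isomorphism over the complement of $X_0\cup X_\infty$.*

*Proof.* Each locus is a copy of $OG(n,2n)$, and so has codimension $\binom{n+1}2-\binom n2=n$. If $e\in S$, then $S=S'\oplus\langle e\rangle$ with $S'$ maximal isotropic in $E'$. The inclusion $A\subset S$ then forces $S'=A^+$. The same reasoning applies to $f$.

Suppose that $S$ contains neither vector. Then $S\cap\langle e,f\rangle=0$, because $e$ and $f$ span the only isotropic lines in this plane. Taking orthogonal complements gives $S+E'=E$, so $\dim(S\cap E')=n-1$. Hence $S\mapsto(S\cap E',S)$ is inverse to $\pi$ on this open set. $\square$

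Define $\tau^0_\lambda$ and $\tau^\infty_\lambda$ by restricting $\pi^*\tau_\lambda$ to $D_0$ and $D_\infty$, and put $\eta_\lambda=p_*\pi^*\tau_\lambda$. The classes $\tau_1^\infty$ and $\tau_1^0$ are the two Schubert divisor classes of $Z$, and we use them, in this order, to define bidegrees.

### 3.2. Main result for $OG(n+1,2n+2)$

Floor diagrams are defined as in §2.3. The lists $\mathcal I_i(\Gamma,u)$ are formed in the same way, with $\tau$ in place of $\sigma$.

**Theorem 2.** *For all $d\ge1$, $m\ge1$, and strict partitions $\lambda^1,\dots,\lambda^m$, we have*

$$I^X_d(\tau_{\lambda^1},\dots,\tau_{\lambda^m})=\sum_{\Gamma}\ \prod_e w(e)\ \sum_u\ \prod_{i\in R} I^{Z}_{\beta_i}\big(\mathcal I_i(\Gamma,u)\big).$$

*The right-hand side is a polynomial, with non-negative integer coefficients, in the Gromov–Witten invariants of Schubert classes on $Z=OG(n-1,2n)$.*

*Proof.* The proofs of Propositions 1–3 and of Theorem 1 used only the following facts:

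- $X$ and $Z$ are flag varieties;
- $p$ is a $\mathbb P^1$-bundle with disjoint sections $D_0$ and $D_\infty$, whose fibers map to lines in $X$;
- $D_0\cup D_\infty$ is the inverse image of a closed set of codimension at least two in $X$, outside which $\pi$ is an isomorphism.

All three hold here, by §3.1 and Proposition 4. $\square$

Corollary 1 therefore holds for $OG(n+1,2n+2)$ as well.
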